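\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\title[Measurable conductivities in nonlocal parabolic problems]{Bounded measurable anisotropic conductivities in the nonlocal parabolic Calder\'on problem}
\author{Claude}
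\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partial exterior DN map of $(\p_t-\nabla\cdot\sigma\nabla)^s+q$ determines a bounded measurable matrix-valued conductivity $\sigma(x)$ and the potential $q(t,x)$, up to a volume preserving bi-Lipschitz change of variables, when the potentials lie in an explicit class. This class is independent of $\sigma$ and is residual among potentials of class $C^\beta$ in time, for any noninteger $\beta>0$. The result holds for all $n\geq2$ and $s\in(0,1)$. No regularity of $\sigma$ is assumed in the unknown region, where unique continuation may fail. If one conductivity has no eigenfunction vanishing in the exterior, it suffices that its potential separates points, and the second pair is arbitrary. Scalar conductivities are determined without gauge. The proof does not reduce the problem to a local one. It uses the unknown potential as an interior probe: the data yield an isometry intertwining both the heat semigroups and the potentials, and such an isometry must be a change of variables.
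\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the recovery of the leading coefficient of a nonlocal parabolic equation at the regularity in which Calder\'on posed his problem, that is, for coefficients that are only bounded and measurable. We show that this is possible in all dimensions, also in the anisotropic case, when the equation contains a generic unknown potential.

The fractional Calder\'on problem began with the recovery of a potential in \cite{GSU20}. Known variable principal parts were treated in \cite{GLX17}, and space-time fractional operators in \cite{LLR20,BS24}. For an unknown principal part there are two established routes. One reduces the nonlocal data to the Cauchy data of a local equation \cite{GU21,CGRU23,LLU22,LLU23}. The other recovers the heat kernel on the observation set and applies the boundary control method \cite{FGKU21,FGK25,Lin24,FKU26}. Both end in a local inverse problem, and they inherit its regularity requirements.

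These requirements reflect real obstructions when $n\geq3$. There are H\"older continuous uniformly elliptic $\sigma$ for which $-\nabla\cdot\sigma\nabla$ has a compactly supported eigenfunction \cite{Fil01}. For such $\sigma$, the unique continuation behind the boundary control method fails, and so does the antilocality of the fractional operator. Moreover, the preprint \cite{OAI26b} constructs distinct bounded measurable scalar conductivities in three dimensions with the same elliptic DN map.

Our starting point is that a potential added \emph{outside} the fractional power puts extra information into the data. Besides the exterior heat kernel, the data give the matrix elements of the potential between interior heat evolutions. These tell us which functions are multiplication operators, and therefore what the points of the unknown region are.

\subsection{Mathematical model and main results}

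Let $n\geq2$, $s\in(0,1)$ and $T>0$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain whose exterior $\Omega_e:=\R^n\setminus\overline\Omega$ is connected. We write $I:=(-T,T)$ and $A_T:=I\times A$. A \emph{conductivity} is a measurable real symmetric matrix function $\sigma$ on $\R^n$ which is locally Lipschitz in $\Omega_e$ and satisfies
\begin{equation}\label{ell}
\kappa|\xi|^2\leq\sigma(x)\xi\cdot\xi\leq\kappa^{-1}|\xi|^2\quad\text{for a.e. }x\text{ and all }\xi\in\R^n,
\end{equation}
for some $\kappa\in(0,1)$. A \emph{potential} is a real function $q\in L^\infty(\Omega_T)$, extended by zero. Put $L_\sigma:=-\nabla\cdot\sigma\nabla$ and $H_\sigma:=\p_t+L_\sigma$, and consider
\begin{equation}\label{main eq}
\begin{cases}
(H_\sigma^s+q)u=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{for }t\leq-T.
\end{cases}
\end{equation}
This problem has a unique solution $u_f$; see Section \ref{sec: prelim}. Fix nonempty open sets $W_1,W_2\subset\Omega_e$, which may be disjoint. The partial exterior Dirichlet-to-Neumann (DN) map is
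\[
\Lambda_{\sigma,q}f:=H_\sigma^su_f\big|_{(W_2)_T},\qquad f\in C_c^\infty((W_1)_T).
\]

\begin{enumerate}[(IP)]
\item \textbf{Inverse problem.} Does $\Lambda_{\sigma,q}$ determine $\sigma$ and $q$ in $\Omega$, when $\sigma$ is only bounded and measurable there?
\end{enumerate}

There is a natural gauge. We call $(\sigma_1,q_1)$ and $(\sigma_2,q_2)$ \emph{equivalent} if there is a bi-Lipschitz homeomorphism $\Phi$ of $\R^n$, with $\Phi=\Id$ in $\Omega_e$, such that almost everywhere
\begin{equation}\label{gauge}
\det D\Phi=1,\qquad \sigma_2\circ\Phi=D\Phi\,\sigma_1D\Phi^T,\qquad q_2(t,\Phi(x))=q_1(t,x).
\end{equation}
Composition with $\Phi$ is then unitary, intertwines the two equations and acts trivially in $\Omega_e$. Hence equivalent pairs have the same DN map.

The potentials in our main theorem have exactly $\beta$ derivatives in time in every spatial direction. Write $\delta_hv(t):=v(t+h)-v(t)$.

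\begin{definition}\label{def: Q}
Let $\beta=k+\theta$, where $k\geq0$ is an integer and $0<\theta<1$. For $q\in C^\beta(\overline I;L^\infty(\Omega))$ and $\psi\in L^2(\Omega_T)$, set
\[
N_q(\psi):=\limsup_{h\downarrow0}\,h^{-\theta}\int_{-T}^{T-h}\Big|\int_\Omega\delta_h\p_t^kq(t,x)\,\psi(t,x)\,dx\Big|\,dt.
\]
We say that $q\in\Q_\beta$ if $N_q(\psi)>0$ for every $\psi\neq0$.
\end{definition}

\begin{theorem}\label{thm: main}
Let $\sigma_1,\sigma_2$ be any conductivities with $\sigma_1=\sigma_2$ in $\Omega_e$. Let $q_1,q_2\in\Q_\beta$ for some noninteger $\beta>0$. Then $\Lambda_{\sigma_1,q_1}=\Lambda_{\sigma_2,q_2}$ if and only if $(\sigma_1,q_1)$ and $(\sigma_2,q_2)$ are equivalent.
\end{theorem}

There is no exceptional set of conductivities in this theorem. The condition on the potentials is generic, and $\beta$ may be arbitrarily large.

\begin{proposition}\label{prop: generic}
Let $E$ be a real Banach space that is continuously embedded in $L^\infty(\Omega)$ and dense in $L^2(\Omega)$, for instance $E=C^m(\overline\Omega)$. Then the potentials in $\Q_\beta$ form a residual subset of the Banach space $C^\beta(\overline I;E)$.
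\end{proposition}

An explicit element of $\Q_\beta$, smooth in $x$, is
\begin{equation}\label{example}
q(t,x)=\sum_{l\geq1}(l!)^{-\beta}\cos(l!\,t)\,e_l(x),
\end{equation}
where the sequence $(e_l)$ lists each monomial $x^\alpha/\alpha!$ infinitely often.

Our second theorem admits smooth and analytic potentials, and puts no condition on the competing pair. A \emph{hidden state} of $\sigma$ is an eigenfunction of $L_\sigma$ in $L^2(\R^n)$ that vanishes in $\Omega_e$. A potential $q$ is \emph{separating} if the functions $\int_I\chi(t)q(t,\cdot)\,dt$, $\chi\in L^1(I)$, generate the Lebesgue $\sigma$-algebra of $\Omega$ modulo null sets. A continuous $q$ is separating as soon as any two distinct points $x,x'\in\Omega$ satisfy $q(t,x)\neq q(t,x')$ for some $t$. An example is $q=\sum_{i=1}^nx_i\cos(it)$.

\begin{theorem}\label{thm: second}
Suppose that $\sigma_1$ has no hidden states and that $q_1$ is separating. Let $\sigma_2$ be any conductivity with $\sigma_1=\sigma_2$ in $\Omega_e$, and let $q_2$ be any potential. Then $\Lambda_{\sigma_1,q_1}=\Lambda_{\sigma_2,q_2}$ if and only if the two pairs are equivalent.
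\end{theorem}

There are no hidden states if $\sigma$ is Lipschitz in $\R^n$ \cite{AKS62}, or if $n=2$ \cite{Ale12}. In general they are exceptional in the following sense.

\begin{proposition}\label{prop: rare}
Let $\sigma_0$ and $\sigma$ be conductivities, and suppose that $\sigma_0$ has no hidden states. Then $(1-r)\sigma_0+r\sigma$ has no hidden states for all but countably many $r\in[0,1]$.
\end{proposition}

The gauge disappears in two cases.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm: main} or Theorem \ref{thm: second}, let $\Lambda_{\sigma_1,q_1}=\Lambda_{\sigma_2,q_2}$. Suppose that both conductivities are scalar, or that $q_1=q_2$. Then $\sigma_1=\sigma_2$ and $q_1=q_2$ almost everywhere.
\end{corollary}

\begin{remark}
The potential is essential to the argument. We make no uniqueness claim for a measurable conductivity with $q=0$. In Theorem \ref{thm: main} both potentials must belong to the same class $\Q_\beta$, and we do not know whether this can be weakened to a condition on one of them.
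\end{remark}

\subsection{Relation to previous works}

C.-L. Lin, Y.-H. Lin and Uhlmann \cite{LLU23} consider \eqref{main eq} with $q=0$ and $C^2$ conductivities that agree in $\Omega_e$. They prove that the exterior data determine the lateral Cauchy data of $H_\sigma$, and deduce uniqueness for scalar coefficients from the local result \cite{CK01}. We keep their geometry and their exterior agreement condition. Banerjee and Senapati \cite{BS24} recover $q$ in \eqref{main eq} when $\sigma$ is Lipschitz and known.

Smooth metrics are recovered from fractional elliptic data in \cite{FGKU21,FGK25} and from fractional parabolic data in \cite{Lin24}. Feizmohammadi, Krupchyk and Uhlmann \cite{FKU26} recover a smooth metric and an arbitrary smooth potential on a closed manifold. They first eliminate the potential and then use the boundary control method, whereas we use the potential to find the metric. Uhlmann and Zimmermann \cite{UZ26} prove uniqueness for $L^\infty$ scalar coefficients in the fractional conductivity equation. That operator has the explicit kernel $\gamma(x)^{1/2}\gamma(y)^{1/2}|x-y|^{-n-2s}$ and is not a power of $L_\sigma$. For the local elliptic problem, measurable conductivities are determined in the plane \cite{AP06,APL05}, while for $n\geq3$ the preprint \cite{OAI26a} treats smooth metrics. To our knowledge, uniqueness for all bounded measurable leading coefficients of a fractional power was not previously known in any dimension $n\geq3$, for any class of potentials.

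Some ingredients are borrowed. The moment argument in Lemma \ref{lem: moment} follows \cite{GU21,FGKU21,LLU22}; see also the heat comparison principle in \cite{FKU26}. Section \ref{sec: geometry} adapts the principle that an order isomorphism intertwining two diffusions comes from an isometry \cite{ABE12,LSW18}. Since our intertwining operator is not known to be onto, we combine it with the theorem of \v Cernavski\u\i\ and V\"ais\"al\"a \cite{Vai66}. Extracting information from the limited regularity of a potential is familiar from random inverse scattering \cite{CHL19}.

\subsection{Outline of the argument}

We split $L^2(\R^n)=X\oplus Y$, where $X$ is generated by heat evolutions of exterior functions and $Y$ is spanned by the hidden states. Equality of the data gives a unitary $U\colon X_1\to X_2$ that intertwines the heat semigroups. The data also determine the Schur complement of $H_\sigma^s+q$ with respect to $Y$. In particular, $U$ intertwines the compressions of $q_1$ and $q_2$ to $X_1$ and $X_2$. If $Y_1=0$, it follows that $Uq_1(t)=q_2(t)U$.

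If there are hidden states, the Schur complement contains a term $b^*Kb$. Here $b(t)$ is the part of $q(t)$ that maps $X$ into $Y$, and $K$ is the Green operator on $Y$. Since $K$ gains $s$ derivatives in time, the leading singularities of $b^*Kb$ come from the two outer factors. For $q\in\Q_\beta$ these singularities point in all directions of $Y$. They reveal $K$, and allow us to extend $U$ to the hidden states.

In both cases we obtain an isometry that intertwines the semigroups and a family of multiplication operators separating points. We show that it is composition with a bi-Lipschitz map.

\medskip\noindent\textbf{Organization of the article.} Section \ref{sec: prelim} treats the direct problem and the splitting. Section \ref{sec: transfer} constructs $U$, Section \ref{sec: hidden} extends it to the hidden states, and Section \ref{sec: geometry} turns it into a change of variables. Section \ref{sec: generic} proves Propositions \ref{prop: generic} and \ref{prop: rare}. The main results are proved in Section \ref{sec: proofs}.

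\section{Preliminaries}\label{sec: prelim}

\subsection{The nonlocal parabolic operator}

The operator $L=L_\sigma$ is the self-adjoint operator of the form $\mathcal E(v,v')=\int\sigma\nabla v\cdot\nabla v'\,dx$ on $W^{1,2}(\R^n)$. By interpolation, $D(L^{s/2})=W^{s,2}(\R^n)$. Also $C_c^\infty(\Omega_e)\subset D(L)$. The heat kernel of $L$ is continuous and nonnegative, has integral one, and satisfies a Gaussian upper bound \cite{Nas58,Aro67}. In particular, if $A$ and $B$ are at positive distance, then
\begin{equation}\label{gauss}
\norm{\one_Ae^{-\tau L}\one_B}_{L^2\to L^2}\leq Ce^{-c/\tau},\qquad\tau>0.
\end{equation}

Functions of time are extended by zero to $t<-T$. The operator $H^s=H_\sigma^s$ is the Laplace multiplier $(z+L)^s$, $\operatorname{Re}z>0$. For $f\in C_c^\infty((\Omega_e)_T)$, it is given by
\begin{equation}\label{Hs}
H^sf(t)=c_s\int_0^\infty\big(f(t)-e^{-\tau L}f(t-\tau)\big)\frac{d\tau}{\tau^{1+s}},\qquad c_s=\frac{s}{\Gamma(1-s)},
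\end{equation}
with convergence in $L^2$. Its adjoint is its conjugate by the reflection $t\mapsto-t$. For $u\in L^2(\R^n_T)$, we define $H^su$ in $(\Omega_e)_T$ by transposition. If $u$ vanishes in $W_T$ for an open set $W\subset\Omega_e$, then
\begin{equation}\label{off}
H^su(t)=-c_s\int_0^{2T}e^{-\tau L}u(t-\tau)\frac{d\tau}{\tau^{1+s}}\quad\text{in }W_T,
\end{equation}
where the integral converges locally in $L^2$ by \eqref{gauss}.

\subsection{Well-posedness}

A bounded operator $B$ on Hilbert space valued functions in $L^2(I)$ is \emph{causal} if $Bg$ vanishes on $(-T,t)$ whenever $g$ does. We write $B^\mu:=e^{-\mu t}Be^{\mu t}$. If $B$ is causal and $\norm{B^\mu}<1$ for some $\mu$, then $1+B$ has a causal inverse.

Let $V_\Omega$ be the space of functions in $W^{s,2}(\R^n)$ that vanish in $\Omega_e$. For $\operatorname{Re}z>0$, let $A(z)$ be the operator in $L^2(\Omega)$ associated with the form $\ip{(z+L)^sv}{v'}$ on $V_\Omega$. For $\lambda\geq0$ we have $\operatorname{Re}(z+\lambda)^s\geq\cos(\pi s/2)|z+\lambda|^s$. Thus the Lax--Milgram theorem gives $\norm{A(z)^{-1}}\leq C|z|^{-s}$. By the Paley--Wiener theorem, the holomorphic multiplier $A(z)^{-1}$ defines a causal operator $R$ on $L^2(\Omega_T)$, with
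\[
\norm{R^\mu}\leq C\mu^{-s},\qquad\mu>0.
\]

As in \cite{LLR20,BS24}, solutions of \eqref{main eq} are understood variationally. We require that $w=u-f$ vanish for $t<-T$ and that $e^{-\mu t}w\in W^{s/2,2}(\R;L^2)\cap L^2(\R;V_\Omega)$ for large $\mu$. After the Laplace transform, the equation reads $w=-R(g_f+qw)$, where $g_f:=\one_\Omega H^sf$. Hence there is a unique solution, for every potential, and
\begin{equation}\label{solution}
u_f=f-Gg_f,\qquad G:=(1+Rq)^{-1}R.
\end{equation}

\begin{lemma}\label{lem: R}
The operator $R$ is injective and has dense range.
\end{lemma}

\begin{proof}
Let $v\in D(A(1))$. The operator $(z+L)^s-(1+L)^s$ has norm $O((1+|z|)^s)$. Therefore $v\in D(A(z))$, and $A(z)v$ is holomorphic with polynomial growth. For $\chi\in C_c^\infty(I)$, the function $\widehat\chi(z)A(z)v$ is the Laplace transform of some $g\in L^2_{\rm loc}$ supported in $t\geq-T$. By causality, $R(g|_I)=\chi v$. So the range is dense. Since $A(z)^*=A(\bar z)$, the adjoint $R^*$ is conjugate to $R$ by time reflection. It also has dense range, so $R$ is injective.
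\end{proof}

\subsection{Visible and hidden states}

Let $X$ be the closed span of the functions $F(L)v$, where $F$ is a bounded Borel function and $v\in L^2(\Omega_e)$. Put $Y:=X^\perp$ and $Z:=X\cap L^2(\Omega)$. Both $X$ and $Y$ reduce $L$, and
\[
X=L^2(\Omega_e)\oplus Z,\qquad L^2(\Omega)=Z\oplus Y.
\]
We denote the orthogonal projections by $P_X$, $P_Y$ and $P_Z$.

\begin{lemma}\label{lem: split}
The following hold.
\begin{enumerate}[(a)]
\item The space $Y$ has an orthonormal basis of hidden states, and $\one_\Omega\in Z$.
\item We have $R=R_Z\oplus R_Y$ on $L^2(I;Z)\oplus L^2(I;Y)$. The operator $R_Y$ is convolution with $\Gamma(s)^{-1}\tau_+^{s-1}e^{-\tau L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form domain of $L|_Y$ consists of $W^{1,2}$ functions supported in $\overline\Omega$, so $L|_Y$ has compact resolvent. If $\psi\in Y$ is an eigenfunction, its eigenvalue $\lambda$ is positive. Testing the equation with a cutoff equal to one near $\overline\Omega$ gives $\lambda\int\psi\,dx=0$. This proves (a).

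The projection $P_Y$ commutes with $L$ and has range in $L^2(\Omega)$. Hence it preserves $V_\Omega$ and commutes with $A(z)^{-1}$. For $\psi\in Y$, the function $(z+L)^{-s}\psi$ belongs to $V_\Omega$, so it equals $A(z)^{-1}\psi$. This proves (b).
\end{proof}

We write multiplication by $q(t)$ in blocks:
\[
a(t):=P_Zq(t)|_Z,\qquad b(t):=P_Yq(t)|_Z,\qquad c(t):=P_Yq(t)|_Y.
\]
The remaining block is $b(t)^*$. Define the causal operators
\[
K:=(1+R_Yc)^{-1}R_Y,\qquad Q:=a-b^*Kb.
\]
The operator $R_Y^\mu$ has the multiplier $(\mu+z+L)^{-s}$. Therefore, as $\mu\to\infty$,
\begin{equation}\label{K limit}
\norm{K^\mu}\leq C\mu^{-s},\qquad\mu^sK^\mu\to1\ \text{ strongly on }L^2(I;Y).
\end{equation}
If $w=Gg$ with $g\in L^2(I;Z)$, the $Y$ component of $w=R(g-qw)$ gives $P_Yw=-KbP_Zw$. Inserting this in the $Z$ component, we obtain
\begin{equation}\label{schur}
G_Z:=P_ZG|_{L^2(I;Z)}=(1+R_ZQ)^{-1}R_Z=R_Z(1+QR_Z)^{-1}.
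\end{equation}

\section{Transfer of the exterior data to the interior}\label{sec: transfer}

From now on an index $j=1,2$ refers to the pair $(\sigma_j,q_j)$, and $\sigma_1=\sigma_2$ in $\Omega_e$. The next result holds for arbitrary conductivities and potentials.

\begin{proposition}\label{prop: transfer}
Suppose that $\Lambda_{\sigma_1,q_1}=\Lambda_{\sigma_2,q_2}$. Then there is a unitary $U\colon X_1\to X_2$ such that
\[
U=\Id\text{ on }L^2(\Omega_e),\qquad U\one_\Omega=\one_\Omega,\qquad Ue^{-\tau L_1}=e^{-\tau L_2}U.
\]
If $Z_1$ and $Z_2$ are identified by $U$, then
\begin{equation}\label{key}
a_1=a_2,\qquad b_1^*K_1b_1=b_2^*K_2b_2.
\end{equation}
\end{proposition}

For $\psi_1,\psi_2\in L^2(\R^n)$, write $\psi_1\sim\psi_2$ if $F(L_1)\psi_1=F(L_2)\psi_2$ in $\Omega_e$ for all bounded Borel functions $F$. This is a closed linear relation. We first prove two lemmas about it.

\begin{lemma}\label{lem: continuation}
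Let $W\subset\Omega_e$ be nonempty and open. If $e^{-\tau L_1}\psi_1=e^{-\tau L_2}\psi_2$ in $W$ for $0<\tau<\tau_0$, then $\psi_1\sim\psi_2$.
\end{lemma}

\begin{proof}
By analyticity the equality holds for all $\tau>0$. By subordination,
\[
v(x,y):=\big(e^{-y\sqrt{L_1}}\psi_1-e^{-y\sqrt{L_2}}\psi_2\big)(x)
\]
vanishes in $W\times(0,\infty)$. It solves $\p_y^2v+\nabla\cdot\sigma_1\nabla v=0$ in the connected set $\Omega_e\times(0,\infty)$, where the coefficients are locally Lipschitz. By unique continuation \cite{AKS62}, it vanishes in that set. Pair $v(\cdot,y)$ with a function in $L^2(\Omega_e)$. Uniqueness of the Laplace transform shows that the two resulting spectral measures agree.
\end{proof}

\begin{lemma}\label{lem: moment}
Let $W\subset\Omega_e$ be nonempty and open, and let $u_1,u_2\in L^2(\R^n_T)$ vanish in $W_T$. If $H_1^su_1=H_2^su_2$ in $W_T$, then $u_1(t)\sim u_2(t)$ for a.e.\ $t\in I$.
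\end{lemma}

\begin{proof}
Fix a ball $B\Subset W$, and define $D(\tau)\in L^2(B_T)$ by
\[
D(\tau)(t):=e^{-\tau L_1}u_1(t-\tau)-e^{-\tau L_2}u_2(t-\tau).
\]
Then $D(\tau)=0$ for $\tau\geq2T$, and $\norm{D(\tau)}\leq Ce^{-c/\tau}$ by \eqref{gauss}. For $\varphi\in C_c^\infty(B_T)$, the function $L_1\varphi=L_2\varphi$ is supported in $B_T$. Moving the semigroups onto $\varphi$, we find
\[
\p_\tau\ip{D(\tau)}{\varphi}=\ip{D(\tau)}{(\p_t-L_1)\varphi}.
\]
Let $M_m:=\int_0^\infty\tau^{-1-s-m}D(\tau)\,d\tau$. Integration by parts gives
\[
\ip{M_m}{(\p_t-L_1)\varphi}=(1+s+m)\ip{M_{m+1}}{\varphi}.
\]
By \eqref{off} we have $M_0=0$, so all $M_m$ vanish. Thus the exponentially decaying function $r\mapsto r^{s-1}\ip{D(1/r)}{\varphi}$ has vanishing moments. Its Fourier transform is analytic near the real axis and flat at the origin. Hence $D=0$.

Using rational $\tau$ and continuity, we conclude that for a.e.\ $t$ one has $e^{-\tau L_1}u_1(t)=e^{-\tau L_2}u_2(t)$ in $B$ for all $0<\tau<T-t$. Now apply Lemma \ref{lem: continuation}.
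\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: transfer}]
After shrinking, $W_1$ and $W_2$ are balls with disjoint closures contained in $\Omega_e$. The solutions $u_{j,f}$ vanish in $(W_2)_T$, so Lemma \ref{lem: moment} gives
\begin{equation}\label{matched}
u_{1,f}(t)\sim u_{2,f}(t)\quad\text{for a.e. }t\text{ and every }f\in C_c^\infty((W_1)_T).
\end{equation}

\step{Step 1. Construction of $U$.}
By \eqref{Hs},
\begin{equation}\label{gf}
g_{j,f}(t)=-c_s\int_0^{2T}\one_\Omega e^{-\tau L_j}f(t-\tau)\frac{d\tau}{\tau^{1+s}}.
\end{equation}
Hence $\norm{g_{j,f}}_{L^2(\Omega_T)}\leq C\norm f_{L^1(I;L^2)}$ by \eqref{gauss}. Take $f=\chi(t/\varepsilon)v(x)$, where $v\in C_c^\infty(W_1)$, $\chi\in C_c^\infty(\R)$ and $\int\chi^2=1$. By \eqref{solution},
\[
\varepsilon^{-1}\int_I\chi(t/\varepsilon)u_{j,f}(t)\,dt=v+O(\varepsilon^{1/2})\quad\text{in }L^2(\R^n).
\]
Letting $\varepsilon\to0$ in \eqref{matched}, we get $v\sim v$. By symmetry of the semigroups, every $v'\in L^2(\Omega_e)$ then satisfies $e^{-\tau L_1}v'=e^{-\tau L_2}v'$ in $W_1$. So $v'\sim v'$ by Lemma \ref{lem: continuation}. In other words,
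\[
\one_{\Omega_e}F(L_1)\one_{\Omega_e}=\one_{\Omega_e}F(L_2)\one_{\Omega_e}
\]
for all bounded Borel $F$. The assignment $F(L_1)v'\mapsto F(L_2)v'$ therefore preserves inner products. It extends to a unitary $U\colon X_1\to X_2$ that intertwines the functional calculi and is the identity on $L^2(\Omega_e)$. By construction,
\begin{equation}\label{relation}
\psi_1\sim\psi_2\quad\Longleftrightarrow\quad UP_{X_1}\psi_1=P_{X_2}\psi_2.
\end{equation}

For $v\in C_c^\infty(W_1)$, the functions $e^{-\tau L_j}v$ have the same integral over $\R^n$ and agree in $\Omega_e$. So they have the same integral over $\Omega$. This says that $e^{-\tau L_1}\one_\Omega=e^{-\tau L_2}\one_\Omega$ in $W_1$. Hence $\one_\Omega\sim\one_\Omega$, and $U\one_\Omega=\one_\Omega$ by Lemma \ref{lem: split}(a).

\step{Step 2. Density of the sources.}
The map $U$ sends $Z_1$ onto $Z_2$, and we identify these spaces with a single space $Z$. It also preserves $V_\Omega\cap Z$ and the forms defining $A(z)$, so the two operators $R_Z$ coincide. By \eqref{gf}, $g_{1,f}=g_{2,f}=:g_f$ in $L^2(I;Z)$.

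Suppose that $v\in L^2(I;Z_1)$ is orthogonal to every $g_f$, and put $v^\flat(t):=v(-t)$. Then $v^\flat=H_1^sv^\flat=0$ in $(W_1)_T$. Lemma \ref{lem: moment} with $u_2=0$ gives $v^\flat(t)\sim0$, so $v=0$ by \eqref{relation}. Thus the $g_f$ are dense in $L^2(I;Z)$.

\step{Step 3. The Schur complement.}
By \eqref{solution}, \eqref{matched} and \eqref{relation}, we have $G_{Z,1}g_f=G_{Z,2}g_f$. Hence $G_{Z,1}=G_{Z,2}$, and \eqref{schur} gives
\[
R_Z(1+Q_1R_Z)^{-1}=(1+R_ZQ_2)^{-1}R_Z.
\]
Clearing the inverses, we get $R_Z(Q_2-Q_1)R_Z=0$. So $Q_1=Q_2$ by Lemma \ref{lem: R}. Finally, $Q_j^\mu\to a_j$ as $\mu\to\infty$ by \eqref{K limit}. This proves \eqref{key}.
\end{proof}

\section{Recovery of the hidden states}\label{sec: hidden}

We now extract the hidden part of the equation from the second identity in \eqref{key}.

\begin{proposition}\label{prop: hidden}
In the situation of Proposition \ref{prop: transfer}, suppose that $q_1,q_2\in\Q_\beta$. Then there is a unitary $V_0\colon Y_1\to Y_2$ such that, for a.e.\ $t$,
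\[
V_0e^{-\tau L_1}=e^{-\tau L_2}V_0,\qquad V_0b_1(t)=b_2(t)U,\qquad V_0c_1(t)=c_2(t)V_0.
\]
\end{proposition}

The proof rests on a gain of regularity in time, which requires no regularity of $\sigma$.

\begin{lemma}\label{lem: regularity}
Let $q\in C^\beta(\overline I;L^\infty(\Omega))$, and let $g\in L^\infty(I;Y)$ vanish on an open interval $J\subset I$. Then $Kg$ and $K^*g$ belong to $C^\gamma_{\rm loc}(J;Y)$ for every $\gamma<\beta+s$.
\end{lemma}

\begin{proof}
By time reflection it suffices to treat $y=Kg$. Let $r$ be the kernel of $R_Y$, cut off smoothly beyond $\tau=2T$. It is smooth in operator norm for $\tau\neq0$. Since $\norm{r(\tau)}\leq C\tau^{s-1}$ and $\norm{r'(\tau)}\leq C\tau^{s-2}$, we have
\[
\int_\R\norm{\delta_hr(\tau)}\,d\tau\leq Ch^s.
\]
The equation $y=r*(g-cy)$ and a Neumann series in weighted $L^\infty$ show that $y$ is bounded.

Suppose that $y\in C^\gamma_{\rm loc}(J)$ with $0\leq\gamma\leq\beta$, where $\gamma=0$ means boundedness. Given a compact interval $J'\subset J$, write $g-cy=v_1+v_2$, where $v_1\in C^\gamma(\R;Y)$ has compact support and $v_2$ vanishes near $J'$. Then $r*v_2$ is smooth near $J'$. For an integer $m>\gamma$,
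\[
\delta_h^{m+1}(r*v_1)=(\delta_hr)*(\delta_h^mv_1)=O(h^{\gamma+s}).
\]
By the characterization of H\"older--Zygmund spaces through differences, $y\in C^{\gamma'}_{\rm loc}(J)$ for all $\gamma'<\gamma+s$. Finitely many repetitions prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: hidden}]
For pairs $g=(g_1,g_2)$ and $g'=(g_1',g_2')$ in $L^\infty(I;Y_1\times Y_2)$, define
\[
\mathcal B(g,g'):=\ip{K_1g_1}{g_1'}-\ip{K_2g_2}{g_2'}.
\]

\step{Step 1. Two families of pairs.}
Let $\mathcal A$ consist of the pairs $(b_1v,b_2Uv)$ with $v\in L^\infty(I;Z_1)$. By \eqref{key}, $\mathcal B(\mathcal A,\mathcal A)=0$.

Write $\beta=k+\theta$ and $p_j:=\p_t^kq_j$, and set $\delta_hp_j(t)=0$ for $t>T-h$. The functions $h^{-\theta}\delta_hp_j$ are uniformly bounded. Let $\mathcal P$ consist of the pairs $(P_{Y_1}F_1,P_{Y_2}F_2)$ for which
\begin{equation}\label{profile}
\eta_m(t)\,h_m^{-\theta}\delta_{h_m}p_j\rightharpoonup F_j\quad\text{weakly-$*$ in }L^\infty(\Omega_T),\qquad j=1,2,
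\end{equation}
for a common sequence $h_m\downarrow0$ and a common bounded sequence $\eta_m\in L^\infty(I)$. Both $\mathcal A$ and $\mathcal P$ are stable under multiplication by functions in $L^\infty(I)$.

Let $0\neq\psi\in L^2(I;Y_1)$. Choose $h_m$ realizing $N_{q_1}(\psi)>0$, and let $\eta_m(t)$ be the sign of $\ip{\delta_{h_m}p_1(t)}{\psi(t)}$. Along a subsequence both limits in \eqref{profile} exist, and $\ip{F_1}{\psi}>0$. Thus the first components of $\mathcal P$ span a dense subspace of $L^2(I;Y_1)$. Likewise, the second components span a dense subspace of $L^2(I;Y_2)$.

\step{Step 2. The form $\mathcal B$ vanishes on both families.}
Let $\mathcal G$ be $\mathcal A$ or $\mathcal P$. We claim that
\begin{equation}\label{claim}
\mathcal B(\mathcal G,\mathcal A)=0\quad\Longrightarrow\quad\mathcal B(\mathcal G,\mathcal P)=0.
\end{equation}

First let $g\in\mathcal G$ vanish on $J=(t_0,T)$, and put $y_j:=K_jg_j$. We test against the element of $\mathcal A$ given by $v=\varphi(t)\one_\Omega$. Since $U\one_\Omega=\one_\Omega$ and $y_j(t)\in Y_j$, this yields
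\begin{equation}\label{scalar}
\ip{q_1(t)}{y_1(t)}_{L^2(\Omega)}=\ip{q_2(t)}{y_2(t)}_{L^2(\Omega)},\qquad t\in J.
\end{equation}
Fix $0<\varepsilon<\min(s,1-\theta)$. By Lemma \ref{lem: regularity}, $y_j\in C_{\rm loc}^{\beta+\varepsilon}(J)$. Differentiate \eqref{scalar} $k$ times. All Leibniz terms other than $\ip{p_j}{y_j}$ belong to $C^{\theta+\varepsilon}_{\rm loc}(J)$, and $\delta_hy_j=O(h^{\theta+\varepsilon})$. Consequently,
\[
\ip{\delta_hp_1(t)}{y_1(t)}-\ip{\delta_hp_2(t)}{y_2(t)}=O(h^{\theta+\varepsilon})
\]
locally uniformly in $J$. Take $h=h_m$, multiply by $h_m^{-\theta}\eta_m\varphi$ with $\varphi\in C_c^\infty(J)$, and integrate. In the limit we obtain $\ip{F_1(t)}{y_1(t)}=\ip{F_2(t)}{y_2(t)}$ for a.e.\ $t\in J$. Hence $\mathcal B(g,g')=0$ for every $g'\in\mathcal P$ supported in $J$.

For general $g\in\mathcal G$ and $g'\in\mathcal P$, divide $I$ into consecutive equal intervals $J_1,\dots,J_N$. The term $\mathcal B(\one_{J_i}g,\one_{J_l}g')$ vanishes for $l>i$ by what we just proved, and for $l<i$ by causality. By \eqref{K limit} with $\mu=N$, we have $\norm{\one_{J_i}K_j\one_{J_i}}\leq CN^{-s}$ for large $N$. So the diagonal terms add up to at most $CN^{-s}\norm g_{L^2}\norm{g'}_{L^2}$. Letting $N\to\infty$ proves \eqref{claim}.

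The same argument, with $y_j=K_j^*g_j$ and $J=(-T,t_0)$, shows that $\mathcal B(\mathcal A,\mathcal G)=0$ implies $\mathcal B(\mathcal P,\mathcal G)=0$. Taking $\mathcal G=\mathcal A$ gives $\mathcal B(\mathcal A,\mathcal P)=\mathcal B(\mathcal P,\mathcal A)=0$. Then \eqref{claim} with $\mathcal G=\mathcal P$ gives $\mathcal B(\mathcal P,\mathcal P)=0$.

\step{Step 3. A unitary map between the hidden spaces.}
Let $\mathcal R$ be the linear span of $\mathcal A\cup\mathcal P$. For $g,g'\in\mathcal R$, Step 2 and \eqref{K limit} give
\[
0=\mu^s\mathcal B(e^{\mu t}g,e^{-\mu t}g')\longrightarrow\ip{g_1}{g_1'}-\ip{g_2}{g_2'}\quad\text{as }\mu\to\infty.
\]
Thus $\mathcal R$ is the graph of an isometry. By Step 1, it extends to a unitary $V\colon L^2(I;Y_1)\to L^2(I;Y_2)$. This unitary commutes with multiplication by $L^\infty(I)$ and satisfies
\[
VK_1=K_2V,\qquad Vb_1=b_2U.
\]
Write $R_j$ for $R_{Y_j}$. Since $K_1(1+c_1R_1)=R_1$ and $(1+R_2c_2)K_2=R_2$, it follows that
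\begin{equation}\label{VR}
VR_1-R_2V=R_2MR_1,\qquad M:=Vc_1-c_2V.
\end{equation}
The operator $M$ also commutes with multiplication by $L^\infty(I)$.

\step{Step 4. The map $V$ is independent of time.}
Let $\phi\in Y_1$ be a normalized eigenfunction with eigenvalue $\lambda$. Regard it as a constant function of $t$. Since $V$ commutes with $L^\infty(I)$, we have $\norm{(V\phi)(t)}=1$ for a.e.\ $t$. Let $(\psi_i)$ be an orthonormal eigenbasis of $Y_2$ with eigenvalues $\lambda_i$, and put $v_i(t):=\ip{(V\phi)(t)}{\psi_i}$.

For $\chi,\chi'\in C_c^\infty(I)$ we have
\[
R_1\big[((\p_t+\lambda)^s\chi)\phi\big]=\chi\phi,\qquad R_2^*\big[((-\p_t+\lambda_i)^s\chi')\psi_i\big]=\chi'\psi_i.
\]
Testing \eqref{VR} between the two bracketed functions gives
\[
\int_Iv_i\,\chi\,(-\p_t+\lambda_i)^s\chi'\,dt-\int_Iv_i\,\chi'\,(\p_t+\lambda)^s\chi\,dt=\ip{M(\chi\phi)}{\chi'\psi_i}.
\]
If the support of $\chi$ precedes that of $\chi'$, the right side vanishes. The scalar version of \eqref{Hs} then yields
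\[
\iint\frac{\chi'(t)\chi(t')}{(t-t')^{1+s}}\Big(e^{-\lambda_i(t-t')}v_i(t')-e^{-\lambda(t-t')}v_i(t)\Big)\,dt'\,dt=0.
\]
Hence $v_i(t)=d_ie^{(\lambda-\lambda_i)t}$ a.e., with constants $d_i$, and
\[
\sum_id_i^2e^{2(\lambda-\lambda_i)t}=1\quad\text{for a.e. }t.
\]
Each term is convex, and it is strictly convex unless $d_i=0$ or $\lambda_i=\lambda$. A second difference of the sum shows that $d_i=0$ whenever $\lambda_i\neq\lambda$. So $V\phi$ is independent of $t$ and is an eigenfunction with eigenvalue $\lambda$.

By Lemma \ref{lem: split}(a), $V$ acts as a fixed unitary $V_0\colon Y_1\to Y_2$ that intertwines $L_1$ and $L_2$. In particular, $VR_1=R_2V$. Then \eqref{VR} and Lemma \ref{lem: R} give $M=0$, which completes the proof.
\end{proof}

\section{From intertwining operators to changes of variables}\label{sec: geometry}

\begin{proposition}\label{prop: geometry}
Let $\U\colon L^2(\R^n)\to L^2(\R^n)$ be a linear isometry, not assumed to be onto, such that $\U=\Id$ on $L^2(\Omega_e)$ and $\U\one_\Omega=\one_\Omega$. Suppose that
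\[
\U e^{-\tau L_1}=e^{-\tau L_2}\U\quad(\tau>0),\qquad\U q_1(t)=q_2(t)\U\quad(\text{a.e. }t).
\]
If $q_1$ is separating, then $(\sigma_1,q_1)$ and $(\sigma_2,q_2)$ are equivalent.
\end{proposition}

We will use the theorem of \v Cernavski\u\i\ and V\"ais\"al\"a in the following form; see \cite{Vai66} and \cite[Chapter I, Section 4]{Ric93}. If $\pi\colon\R^n\to\R^n$ is continuous and open and has discrete fibers, then its local topological index is either positive at every point or negative at every point.

\begin{proof}
Let $\kappa$ be a common constant in \eqref{ell}.

\step{Step 1. The isometry is a composition operator.}
Choose a dense sequence $(\chi_i)$ in $L^1(I)$, and define $m_j\colon\Omega\to\R^\N$ by
\[
m_j(x):=\Big(\int_I\chi_i(t)q_j(t,x)\,dt\Big)_{i\in\N}.
\]
The operator $\U$ intertwines multiplication by the components of $m_1$ and of $m_2$. Applying this repeatedly to $\one_\Omega$, we get $\U(F\circ m_1)=F\circ m_2$ for polynomials $F$. By the monotone class theorem, the same holds for all bounded Borel functions $F$.

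Since $q_1$ is separating, there is a Borel map $\Psi\colon\R^\N\to\Omega$ with $\Psi(m_1(x))=x$ for a.e.\ $x\in\Omega$. Put $\pi:=\Psi\circ m_2$ in $\Omega$ and $\pi:=\Id$ elsewhere. Then $\U\varphi=\varphi\circ\pi$. As $\U$ is an isometry, $\pi$ preserves Lebesgue measure. Consequently, $\U^*$ preserves positivity, is a contraction in the $L^\infty$ norm, and satisfies
\[
\U^*(\chi\,\U\varphi)=\varphi\,\U^*\chi
\]
for bounded $\varphi,\chi\in L^2(\R^n)$.

\step{Step 2. The map $\pi$ is Lipschitz.}
Both $\U$ and $\U^*$ intertwine the semigroups. So they preserve $W^{1,2}(\R^n)$, and $\mathcal E_2(\U\varphi,\chi)=\mathcal E_1(\varphi,\U^*\chi)$. For bounded $\varphi,\psi,\chi\in W^{1,2}(\R^n)$, the product rule gives
\[
2\int\chi\,\sigma_j\nabla\varphi\cdot\nabla\psi\,dx=\mathcal E_j(\chi\varphi,\psi)+\mathcal E_j(\chi\psi,\varphi)-\mathcal E_j(\chi,\varphi\psi).
\]
Let $\varphi,\psi,\chi\in C_c^\infty(\R^n)$. Apply this identity with $j=2$ to $(\U\varphi,\U\psi,\chi)$, and with $j=1$ to $(\varphi,\psi,\U^*\chi)$. By Step 1 the right sides coincide. Therefore
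\[
\int\chi\,\sigma_2\nabla\U\varphi\cdot\nabla\U\psi\,dx=\int(\U^*\chi)\,\sigma_1\nabla\varphi\cdot\nabla\psi\,dx=\int\chi\,(\sigma_1\nabla\varphi\cdot\nabla\psi)\circ\pi\,dx.
\]
Let $\varphi$ and $\psi$ agree with coordinate functions on a large ball. We find that $\pi\in W^{1,2}_{\rm loc}$ and
\begin{equation}\label{pull}
D\pi\,\sigma_2D\pi^T=\sigma_1\circ\pi\quad\text{a.e.}
\end{equation}
Thus $\pi$ has a Lipschitz representative, which maps $\overline\Omega$ into itself, and $\kappa^n\leq|\det D\pi|\leq\kappa^{-n}$ a.e.

\step{Step 3. The map $\pi$ is discrete and open.}
Let $\varphi\in C_c(\R^n)$. The function $\U^*e^{-\tau L_2}\varphi=e^{-\tau L_1}\U^*\varphi$ is continuous, and $e^{-\tau L_2}\varphi\to\varphi$ uniformly as $\tau\to0$. Hence $\U^*\varphi$ is continuous. The formula $\nu_y(\varphi):=(\U^*\varphi)(y)$ therefore defines positive measures $\nu_y$ of mass at most one, which depend vaguely continuously on $y$. By the area formula, there is a null set $N$ such that
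\begin{equation}\label{area}
\nu_y=\sum_{\pi(x)=y}\frac{\delta_x}{|\det D\pi(x)|},\qquad y\notin N,
\end{equation}
with every weight at least $\kappa^n$.

The set $\pi^{-1}(N)$ is null. So for $0\leq\varphi\in C_c(\R^n)$ we have $\nu_{\pi(x)}(\varphi)\geq\kappa^n\varphi(x)$ for a.e.\ $x$, and then for every $x$ by continuity. It follows that $\nu_{\pi(x)}(\{x\})\geq\kappa^n$ for every $x$. Each fiber of $\pi$ thus has at most $\kappa^{-n}$ points.

Next let $B$ be a closed ball centered at $x$. Choose $\varphi\geq0$ supported in $B$ with $\varphi(x)>0$. Then $\nu_y(\varphi)>0$ for all $y$ in a neighborhood of $\pi(x)$. By \eqref{area}, almost every point of this neighborhood lies in the compact set $\pi(B)$, and hence every point does. So $\pi$ is open.

\step{Step 4. Conclusion.}
Since $\pi=\Id$ outside a compact set, its degree is one. Thus the local indices over each fiber add up to one. They are nonzero integers of the same sign, so each fiber is a single point. Hence $\pi$ is a sense preserving homeomorphism.

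Its inverse $\Phi$ preserves measure, so $\U$ is onto and $\U^{-1}\varphi=\varphi\circ\Phi$. Step 2 applied to $\U^{-1}$ shows that $\Phi$ is Lipschitz and $D\Phi\,\sigma_1D\Phi^T=\sigma_2\circ\Phi$. Since $\Phi$ preserves measure and orientation, $\det D\Phi=1$ a.e. Finally, $q_2(t)=\U(q_1(t)\one_\Omega)=q_1(t)\circ\pi$. This proves \eqref{gauge}.
\end{proof}

\section{Genericity of the hypotheses}\label{sec: generic}

\begin{proof}[Proof of Proposition \ref{prop: generic}]
Choose a sequence $(e_i)$ in $E$ that is dense in $L^2(\Omega)$, and put $M_i(\psi):=\int_I|\ip{e_i}{\psi(t)}|\,dt$. For $i,m\in\N$, let $O_{i,m}$ be the set of $q\in C^\beta(\overline I;E)$ for which there are constants $d>0$ and $0\leq d'<d/m$ with
\[
N_q(\psi)\geq dM_i(\psi)-d'\norm\psi_{L^2}\quad\text{for all }\psi\in L^2(\Omega_T).
\]
Since $|N_q(\psi)-N_{\tilde q}(\psi)|\leq C\norm{q-\tilde q}_{C^\beta}\norm\psi_{L^2}$, this set is open. If $q$ lies in every $O_{i,m}$ and $N_q(\psi)=0$, then $M_i(\psi)=0$ for all $i$, so $\psi=0$. It remains to prove that $O_{i,m}$ is dense.

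Fix $q$, and put $\eta_l(t):=\cos(\pi t/h_l)$. Choose $h_l\downarrow0$ with $h_{l+1}/h_l\to0$ such that $\eta_lh_l^{-\theta}\delta_{h_l}\p_t^kq$ converges weakly-$*$ to some $F$. Let $w$ be a $k$-fold primitive of the lacunary series
\[
w_0:=\sum_l(-1)^lh_l^\theta\eta_l\in C^\theta(\R).
\]
In $\delta_{h_l}w_0$, the terms with index $l'<l$ contribute $O(h_l\sum_{l'<l}h_{l'}^{\theta-1})$, and those with $l'>l$ contribute $O(\sum_{l'>l}h_{l'}^\theta)$. Both are $o(h_l^\theta)$. Therefore
\[
\eta_lh_l^{-\theta}\delta_{h_l}w_0=-2(-1)^l\eta_l^2+o(1),\qquad\text{and}\qquad2\eta_l^2\rightharpoonup1.
\]
Let $\tilde q:=q+\varepsilon w(t)e_i$ with $\varepsilon>0$. Then $\eta_lh_l^{-\theta}\delta_{h_l}\p_t^k\tilde q$ converges weakly-$*$ to $F-\varepsilon e_i$ along even $l$, and to $F+\varepsilon e_i$ along odd $l$. Hence
\[
\int_I|\ip{F(t)\pm\varepsilon e_i}{\psi(t)}|\,dt\leq N_{\tilde q}(\psi).
\]
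By the triangle inequality, $N_{\tilde q}\geq\varepsilon M_i$. So $\tilde q\in O_{i,m}$, and $\tilde q\to q$ as $\varepsilon\to0$.
\end{proof}

For the potential \eqref{example}, the same estimate with $h=\pi/l!$ gives $N_q(\psi)\geq c\int_I|\ip{x^\alpha/\alpha!}{\psi(t)}|\,dt$ for every $\alpha$. Since polynomials are dense in $L^2(\Omega)$, this potential lies in $\Q_\beta$.

\begin{proof}[Proof of Proposition \ref{prop: rare}]
Fix an open ball $B\supset\overline\Omega$, and put $\sigma_r:=(1-r)\sigma_0+r\sigma$. The hidden states of $\sigma_r$ are exactly the Dirichlet eigenfunctions of $L_{\sigma_r}$ in $B$ that vanish in $B\setminus\overline\Omega$. For $r$ near $[0,1]$, these Dirichlet operators form a self-adjoint holomorphic family of type (B) with compact resolvent. By \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kat76}, there are real analytic eigenvalues $\lambda_i(r)$ and real analytic eigenfunctions $\phi_i(r)$ that form an orthonormal basis for each $r$.

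Group together the indices whose eigenvalues agree identically. Each group is finite. Outside a countable set of $r$, different groups have different eigenvalues. For each group, consider the Gram determinant of its eigenfunctions in $L^2(B\setminus\overline\Omega)$. It is analytic in $r$, and it is nonzero at $r=0$ because $\sigma_0$ has no hidden states. So it has finitely many zeros in $[0,1]$. Outside the countable union of these exceptional sets, $\sigma_r$ has no hidden states.
\end{proof}

\section{Proofs of main results}\label{sec: proofs}

We saw after \eqref{gauge} that equivalent pairs have the same DN map. Assume now that $\Lambda_{\sigma_1,q_1}=\Lambda_{\sigma_2,q_2}$, and let $U$ be given by Proposition \ref{prop: transfer}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $V_0$ be given by Proposition \ref{prop: hidden}, and put $\U:=U\oplus V_0$. This unitary intertwines the semigroups, is the identity on $L^2(\Omega_e)$, and fixes $\one_\Omega$. It intertwines the blocks $a_j$, $b_j$ and $c_j$, and by taking adjoints also the blocks $b_j^*$. Hence $\U q_1(t)=q_2(t)\U$ for a.e.\ $t$.

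If $\psi\in L^2(\Omega)$ is orthogonal to all the functions $\int\chi q_1\,dt$, then $\ip{q_1(t)}{\psi}=0$ for all $t$. So $N_{q_1}(\psi)=0$ and $\psi=0$. These functions therefore span a dense subspace of $L^2(\Omega)$, and $q_1$ is separating. The theorem follows from Proposition \ref{prop: geometry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: second}]
By Lemma \ref{lem: split}(a), $Y_1=0$. So $U$ is an isometry defined on all of $L^2(\R^n)$, and \eqref{key} gives $b_2^*K_2b_2=0$. By \eqref{K limit},
\[
b_2^*b_2=\lim_{\mu\to\infty}\mu^s(b_2^*K_2b_2)^\mu=0.
\]
Thus $q_2(t)$ preserves $X_2$ for a.e.\ $t$. The first identity in \eqref{key} now says that $Uq_1(t)=q_2(t)U$. Apply Proposition \ref{prop: geometry} with $\U=U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Phi$ be as in \eqref{gauge}. If both conductivities are scalar, then $D\Phi D\Phi^T$ is a multiple of the identity with determinant one. So $D\Phi\in SO(n)$ a.e. Then $D\Phi$ equals its cofactor matrix, which is divergence free. Hence $\Phi$ is harmonic, and it is the identity because it is the identity in $\Omega_e$.

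If $q_1=q_2$, then $m_1\circ\Phi=m_1$ a.e.\ in $\Omega$, in the notation of Section \ref{sec: geometry}. Composing with $\Psi$ gives $\Phi=\Id$. In both cases the conclusion follows from \eqref{gauge}.
\end{proof}

\end{document}
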